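# Dark Matter Targets for Axion-like Particles in Arbitrary Pre-Nucleosynthesis Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Targets for axion-like particle (ALP) dark matter searches are usually computed in a few benchmark cosmologies, although the expansion history before nucleosynthesis is an unknown function. We bound the misalignment abundance over all such histories at once. We prove that if the Hubble rate never increases, an equation of state that is stiffer at every Hubble rate leaves at least as much ALP energy. This ordering is exact and holds for the full cosine potential. The targets of all cosmologies with $w_-\le w(t)\le w_+$ therefore fill precisely the region between two constant-$w$ curves. For $|w|\le1$, standard expansion below 5 MeV and misalignment angles up to 2, the photon coupling of ALP dark matter is at most $1.7\times10^{-14}\,(m_a/\mu{\rm eV})^{1/2}\ {\rm GeV}^{-1}$, in the usual normalization. Kination attains this value. A second theorem covers temperature-dependent masses, and shows that QCD-like growth raises the ceiling by at most a factor of 2.2.

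## I. Introduction

A light pseudoscalar displaced from its minimum in the early universe oscillates at late times and acts as cold dark matter (DM) [1]. For axion-like particles (ALPs), matching the observed density relates the mass $m_a$ to the photon coupling $g_{a\gamma\gamma}$ and gives experiments a target [2]. The relation depends on the expansion rate before Big Bang Nucleosynthesis (BBN), which has not been measured.

Blinov, Dolan, Draper and Kozaczuk [3] mapped the targets for radiation domination, early matter domination (EMD) and kination, with constant and temperature-dependent masses. They used a quadratic potential and an oscillation criterion fitted to numerical solutions. Among their three cases, the abundance is larger when the dominant fluid dilutes faster.

Related work treats the QCD axion in these cosmologies [4], scans over a dominant fluid with constant equation of state [5,6], and solves the field equation numerically in any given background [7]. Ref. [8] estimated the smallest misalignment abundance by comparing benchmarks. Anharmonic corrections have long been computed numerically [9]. Rigorous inequalities have recently been derived for axion dark energy [10], where they constrain the duration of cosmic acceleration.

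These studies leave open whether some other history could produce a target outside the benchmark bands. A time-dependent equation of state $w(t)$ can drive the ALP parametrically. Near the top of the potential, a small delay can also change the abundance substantially. No finite scan can exclude such effects.

Our aim is to settle this question analytically. In Section II we order all expansion histories by their equation of state (Result 1) and obtain a sharp ceiling on the abundance (Result 2). In Section III we allow the mass to depend on temperature (Result 3). Section IV translates the bounds to the $(m_a,g_{a\gamma\gamma})$ plane, and Section V concludes. The proofs are in Appendices A–C.

To our knowledge the three results are new. The solutions for constant $w$, which fix the constants in the bounds, are taken from the literature. No numerical integration is used.

## II. ALP Dark Matter

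We consider a homogeneous field $\theta=a/f_a$ with

$$
\mathcal L=\tfrac12(\partial a)^2-m^2(t)f_a^2\,U(\theta)-\tfrac14 g_{a\gamma\gamma}\,aF\tilde F,\qquad g_{a\gamma\gamma}=\frac{r\alpha}{2\pi f_a}. \tag{1}
$$

The mass $m(t)$ equals $m_a$ at late times, and $r$ is a model-dependent number. The field is released from rest at $\theta_0>0$.

We call $U$ *softening* if it is even and twice continuously differentiable, $U(0)=0$, and $U_\theta/\theta$ is positive and nonincreasing on $(0,\theta_0]$. Examples are $\theta^2/2$, the monodromy potential $\sqrt{1+\theta^2}-1$, and $1-\cos\theta$ with $\theta_0<\pi$.

With $R$ the scale factor, we describe the background by

$$
\dot H=-\tfrac32(1+w)H^2,\qquad b=\frac{d\ln m}{d\ln R}\ge0 . \tag{2}
$$

Here $w$ is the instantaneous total equation of state. The dominant energy condition gives $-1\le w\le1$. This range includes any sequence of decaying moduli, primordial black holes, thermal inflation and kination.

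Let $z=\int m\,dt$, and let primes denote $d/dz$. The field equation becomes that of a damped oscillator,

$$
\theta'=p,\qquad p'=-\beta p-U_\theta,\qquad \beta=\frac{(3+b)H}{m}. \tag{3}
$$

We will use

$$
E=\tfrac12p^2+U,\qquad v=mR^3,\qquad \kappa=v'=\beta v=(3+b)HR^3,\qquad x=1/\beta . \tag{4}
$$

The ALP energy density is $\rho_a=m^2f_a^2E$. We assume $\beta\to0$ at late times and define $N=\lim vE$. Let $t_*$ be a time after which the comoving entropy $sR^3$ is conserved. Then

$$
\frac{n_a}{s}=\frac{f_a^2N}{s_*R_*^3},\qquad \Omega_a=\frac{m_as_0}{\rho_c}\,\frac{n_a}{s}. \tag{5}
$$

Result 1 holds for release at any finite $x=x_i$. Closed-form expressions refer to the usual frozen limit $x_i\to0$.

### A. Ordering of expansion histories

While $b$ is constant,

$$
x'=\frac{b+\frac32(1+w)}{3+b}. \tag{6}
$$

In the rest of this section the mass is constant, so $x=m_a/3H$ and $x'=(1+w)/2$. The equation of state thus sets how long the oscillator spends at each value of the friction. We show in Appendix A that extra time at any value can only remove energy.

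**Result 1 (comparison theorem).** *Let $U$ be softening. Let $\beta_1$ on $[0,Z_1]$ and $\beta_2$ on $[0,Z_2]$ be bounded, nonnegative and nonincreasing. Suppose that history 1 spends no more $z$-time than history 2 in each interval of friction values. If both fields start from rest at $\theta_0$, then $E_1(Z_1)\ge E_2(Z_2)$. In each history the final energy is also nondecreasing in $\theta_0$.*

For two cosmologies in which the field is released at the same Hubble rate $H_i$, this reads

$$
w_1(H')\ge w_2(H')>-1\ \text{ for all }H'\in[H,H_i]\quad\Longrightarrow\quad\rho_{a,1}(H)\ge\rho_{a,2}(H). \tag{7}
$$

If the cosmologies coincide after $t_*$, we may take $H$ well after $t_*$, so their relic densities are ordered in the same way. Equation (7) involves no oscillation temperature, harmonic approximation or averaging. It holds even if $w$ is modulated in resonance with the ALP.

It matters that histories are ordered by $w$. A larger Hubble rate at every scale factor does *not* imply a larger abundance. Appendix A gives a counterexample with $|w|<1$.

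### B. Bounded equation of state

Suppose $-1<w_-\le w(t)\le w_+$ before $t_*$, with the history after $t_*$ held fixed. Result 1 gives

$$
\Omega_a[w\equiv w_-]\ \le\ \Omega_a\ \le\ \Omega_a[w\equiv w_+], \tag{8}
$$

where all three terms have the same $U$, $\theta_0$, $m_a$ and $f_a$. Every intermediate value is reached by some constant $w$, by continuity. The upper bound needs only $-1\le w\le w_+$, so it allows exact de Sitter stages.

Equation (8) reduces a problem over arbitrary functions to two boundary curves. For the quadratic potential these follow from the familiar Bessel solutions (see, e.g., Ref. [3]). For $m_a\gg H_*$,

$$
\rho_a(t_*)\simeq C(\sigma)\,m_a^2f_a^2\theta_0^2\left(\frac{3H_*}{m_a}\right)^{\sigma},\qquad
C(\sigma)=\frac{2^{\sigma-1}\,\Gamma\!\left(\frac{\sigma+1}{2}\right)^2}{\pi\,\sigma^\sigma},\qquad \sigma=\frac{2}{1+w}. \tag{9}
$$

For $w=0,\ 1/3,\ 1$ the coefficient is $C=1/8,\ 0.201,\ 1/\pi$.

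### C. The kination ceiling

For $w=1$ and the cosine potential, Eq. (3) is the radial sine-Gordon form of the Painlevé III equation. Its late-time amplitude is given by Novokshenov's connection formula [11]. Combining that formula with Result 1 gives the following bound (Appendix B).

**Result 2 (sharp ceiling).** *Let $U=1-\cos\theta$ and $0<\theta_0<\pi$, with constant mass $m_a\gg H_*$. Every history with $-1\le w\le1$ obeys*

$$
\frac{n_a}{s}\le\frac3\pi\,f_a^2\,\mathcal F(\theta_0)\,\frac{H_*}{s_*}\left[1+\mathcal O\!\left(\frac{H_*}{m_a}\right)\right],\qquad \mathcal F(\theta_0)=-8\ln\cos\frac{\theta_0}{2}. \tag{10}
$$

*The constant in the error term depends only on $\theta_0$. Equality holds, to the same accuracy, if $w=1$ at all times before $t_*$.*

At small angles $\mathcal F\simeq\theta_0^2$, and $\mathcal F(2)=4.93$. The cosmology enters only through $H_*/s_*$, which can be evaluated at the onset of BBN.

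For numerical values we take standard radiation domination below $T_*$, with $g_*=10.75$, and $s_0h^2/\rho_c=2.74\times10^8\ {\rm GeV}^{-1}$. Then

$$
\Omega_ah^2\le0.12\,\mathcal F(\theta_0)\left(\frac{f_a}{1.56\times10^{11}\,{\rm GeV}}\right)^2\left(\frac{m_a}{\mu{\rm eV}}\right)\left(\frac{5\,{\rm MeV}}{T_*}\right). \tag{11}
$$

The value $T_*=5$ MeV is near the lowest allowed by BBN [12]. It corresponds to $H_*=1.1\times10^{-14}$ eV, so the error term is negligible at haloscope masses.

## III. Temperature-Dependent ALP Masses

If a hidden sector generates the potential, the mass grows as that sector cools. We keep the cosine potential throughout this section. The friction $\beta$ is nonincreasing whenever $w\ge-1$ and $b$ is nonincreasing.

### A. Power-law growth

The model of Ref. [3] has $m\propto T_{\rm HS}^{-b}$ until the mass saturates at a time $t_\Lambda$. If the hidden sector cools adiabatically, $T_{\rm HS}\propto1/R$. The exponent in Eq. (2) is then constant before $t_\Lambda$ and zero afterwards. A QCD-like sector has $b=4$.

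By Eq. (6), the conditions $-1\le w\le1$ give $0\le x'\le1$ for every $b$, with $x'=1$ in kination. Result 1 therefore applies unchanged up to $t_1=\min(t_\Lambda,t_*)$. If the field oscillates well before this time, so that $\beta(t_1)\ll1$, then

$$
\frac{n_a}{s}\le\frac{3+b}{\pi}\,f_a^2\,\mathcal F(\theta_0)\,\frac{H_*}{s_*}\,\big[1+\mathcal O(\beta(t_1))\big]. \tag{12}
$$

Kination again gives equality. Ref. [3] estimated the enhancement $(3+b)/3$ for kination in the harmonic approximation. Equation (12) shows that this factor sets the maximum over all expansion histories, at any angle.

### B. General mass histories

Equation (12) does not cover a mass that saturates while the field is starting to roll, or an exponent that changes with time. In these cases $x'$ can exceed 1 and a separate argument is needed. Let $t_c$ be the first time at which the ALP's kinetic and potential energies are equal.

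**Result 3.** *Let $U=1-\cos\theta$ and $0<\theta_0<\pi$. For any mass and expansion history in which $\beta$ is nonincreasing,*

$$
N\le M_0\,G(\theta_0)\,\sup_{t\le t_c}\kappa,\qquad G(\theta_0)=\frac{4\sin^2(\theta_0/2)}{\cos^{3/2}(\theta_0/2)}. \tag{13}
$$

*Here $M_0=x_cJ_0^2(x_c)=0.431$, where $x_c=1.435$ is the first positive root of $J_0=J_1$. The constant $M_0$ cannot be lowered.*

This bound has no adiabatic error term. Since $d\ln(HR^3)/d\ln R=\frac32(1-w)$, the product $HR^3$ cannot decrease when $w\le1$. If also $b\le b_{\max}$ and $t_c\le t_*$, then

$$
\frac{n_a}{s}\le M_0\,(3+b_{\max})\,f_a^2\,G(\theta_0)\,\frac{H_*}{s_*}. \tag{14}
$$

The bound is approached at small $\theta_0$ and large $b$, by a mass that saturates during kination exactly at $t_c$. At small angles, the timing of saturation can thus raise the abundance above Eq. (12) by a factor up to $\pi M_0=1.35$, and no further. We do not claim that $G$ is optimal at finite angle.

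## IV. Targets and Results

We now convert the bounds to the photon coupling. The product $g_{a\gamma\gamma}^2\Omega_a$ controls a haloscope signal if the local and cosmic ALP fractions agree. The decay constant cancels from our bounds on this product, so they also apply when the ALP is only part of the DM. Define

$$
g_{\rm eff}=g_{a\gamma\gamma}\sqrt{\frac{\Omega_a}{\Omega_{\rm DM}}},\qquad
g_0=7.46\times10^{-15}\,r\left(\frac{m_a}{\mu{\rm eV}}\right)^{1/2}\left(\frac{5\,{\rm MeV}}{T_*}\right)^{1/2}{\rm GeV}^{-1}. \tag{15}
$$

Table I lists the ceilings. The numerical columns use $r=1$, $T_*=5$ MeV and the range $\theta_0\le2$ adopted in Ref. [3]. The last column gives the mass at which each ceiling meets the KSVZ axion line, $g_{a\gamma\gamma}=3.9\times10^{-16}(m_a/\mu{\rm eV})\ {\rm GeV}^{-1}$ [13].

| Mass history | Ceiling on $g_{\rm eff}/g_0$ | Ceiling at 1 μeV (GeV⁻¹) | Meets KSVZ at |
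|---|---|---|---|
| Constant, Eq. (10) | $\sqrt{\mathcal F}$ | $1.7\times10^{-14}$ | 1.8 meV |
| $b=4$, Eq. (12) | $\sqrt{(1+b/3)\mathcal F}$ | $2.5\times10^{-14}$ | 4.2 meV |
| $b\le4$, Eq. (14) | $\sqrt{\pi M_0(1+b_{\max}/3)G}$ | $3.5\times10^{-14}$ | 8.2 meV |

*Table I. Upper limits valid for every expansion history with $|w|\le1$, under the conditions stated with each equation. All scale as $m_a^{1/2}$.*

The first two ceilings are attained. The third is at most a factor 1.4 above the optimal one, because its class of histories contains that of the second row. Above the mass in the last column, no history in the class lifts an ALP to the KSVZ line.

At equal transition temperature, the constant-mass ceiling lies 21% above the upper edge of the kination band given by the analytic formula of Ref. [3]. Two factors in the abundance account for this. The coefficient $3/\pi$ replaces the fitted value 0.8, and $\mathcal F(2)$ replaces $\theta_0^2=4$.

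For a constant mass and small angles, Eqs. (8) and (9) give the whole target region. Its edges are

$$
g_{\rm eff}(w_\pm)=g_0\,\theta_0\sqrt{\pi C(\sigma_\pm)}\;x_*^{(1-\sigma_\pm)/2},\qquad x_*=3.0\times10^7\left(\frac{m_a}{\mu{\rm eV}}\right)\left(\frac{5\,{\rm MeV}}{T_*}\right)^2 . \tag{16}
$$

For $r=1$ and $T_*=5$ MeV this has three direct consequences.

- Every history with $w\ge0$ has $g_{\rm eff}\ge8.6\times10^{-19}\,\theta_0\ {\rm GeV}^{-1}$. A search reaching this EMD value tests all of them.
- Every history with $-1\le w\le1/3$ has $g_{\rm eff}\le8.0\times10^{-17}\,\theta_0\,(m_a/\mu{\rm eV})^{1/4}\ {\rm GeV}^{-1}$.
- A signal above the latter value requires a stiff epoch, and Eq. (16) says how stiff. For example, $g_{\rm eff}=7.5\times10^{-16}\,\theta_0\ {\rm GeV}^{-1}$ at $m_a=1\ \mu$eV requires $w>0.59$ at some time before BBN.

These inferences assume misalignment production and a given $r\theta_0$. They do not assume a parametrized form for $w(t)$.

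## V. Summary and Conclusions

We have proved that the misalignment abundance is monotone in the equation-of-state history, for every softening potential. The EMD and kination benchmarks of Ref. [3] are therefore the exact extremes among all cosmologies with $0\le w\le1$. Kination remains the maximum when $w$ may fall to $-1$. Equations (10), (12) and (14) give the resulting ceilings in closed form for the cosine potential.

The results concern a homogeneous field released from rest, with nonincreasing friction. They do not cover topological defects, fragmentation of the field, a large initial velocity [14], or a mass that jumps at a first-order transition [15]. Heating of the hidden sector is covered only if $\beta$ still decreases, which can fail when the temperature rises [16]. Other constraints on stiff eras, such as those from gravitational waves, can only lower the ceilings.

A signal above the limits in Table I could therefore not be explained by changing the expansion history within $|w|\le1$. It would require a larger $r$ or $\theta_0$, faster growth of the mass, or physics outside these assumptions.

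## Appendix A: Proof of the Comparison Theorem

The proof uses an invariant cone for the linearized flow, a standard tool for monotone dynamical systems [17]. The main step is to find a suitable cone for Eq. (3).

Since $E'=-\beta p^2\le0$, we have $|\theta|\le\theta_0$ at all times. The state $X=(\theta,p)$ never reaches the origin, which is an equilibrium. Softening means that

$$
D(\theta)\equiv U_\theta-\theta U_{\theta\theta}=-\theta^2\,\frac{d}{d\theta}\frac{U_\theta}{\theta}
$$

satisfies $\theta D\ge0$. We first let $\beta$ be a step function, taking decreasing values for durations $\tau_1,\dots,\tau_n\ge0$.

### 1. A positive quantity

Define $Q=p^2+\beta\theta p+\theta U_\theta$. Within a step, Eq. (3) gives

$$
Q'=-\beta Q-pD. \tag{A1}
$$

When $\beta$ drops by $\Delta>0$, $Q$ changes by $-\Delta\,\theta p$.

Where $\theta p\ge0$, we have $Q\ge p^2+\theta U_\theta>0$. Where $\theta p<0$, we have $-pD\ge0$. There $Q\exp\int\beta\,dz$ is nondecreasing, both within steps and across drops. The trajectory enters this second region with $\theta p=0$, hence with $Q>0$. Therefore $Q>0$ at all times.

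### 2. The invariant cone

Let $\eta=(\eta_\theta,\eta_p)$ solve the linearized equations

$$
\eta_\theta'=\eta_p,\qquad \eta_p'=-\beta\eta_p-U_{\theta\theta}\,\eta_\theta .
$$

Let $F=(p,\,-\beta p-U_\theta)$ be the flow vector, and define

$$
W=p\,\eta_p+(U_\theta+\beta p)\,\eta_\theta,\qquad K=\theta\,\eta_p-p\,\eta_\theta .
$$

The pair $(W,K)$ equals $(Q,0)$ for $\eta=X$ and $(0,Q)$ for $\eta=-F$. Since $Q>0$, every $\eta$ can be written as

$$
\eta=\frac WQ\,X-\frac KQ\,F . \tag{A2}
$$

We claim that the cone $W\ge0$, $K\ge0$ is preserved in time.

Within a step, differentiation gives $W'=-\beta W$ and $K'=-\beta K+D\eta_\theta$. Substituting $\eta_\theta=(W\theta-Kp)/Q$ from Eq. (A2),

$$
K'=-\left(\beta+\frac{pD}{Q}\right)K+\frac{\theta D}{Q}\,W. \tag{A3}
$$

Thus $W$ stays nonnegative. Equation (A3) is then linear in $K$ with a nonnegative source, so $K$ stays nonnegative too.

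At a drop of $\beta$ by $\Delta$, both $\eta$ and $K$ are unchanged. The new $W$ equals $Q_{\rm new}>0$ on $X$, and equals $\Delta\,p^2\ge0$ on the old $-F$. By Eq. (A2), $\eta$ is a nonnegative combination of these two vectors, so the new $W$ is nonnegative. This proves the claim.

For $\eta$ in the cone, the variation of the energy is

$$
\delta E=U_\theta\,\eta_\theta+p\,\eta_p=\frac WQ\,(p^2+\theta U_\theta)+\frac KQ\,\beta p^2\ge0 . \tag{A4}
$$

### 3. Completion of the proof

Shortening step $j$ displaces the state at the end of that step along $-F$, which lies in the cone. By Eq. (A4), the final energy obeys $\partial E/\partial\tau_j\le0$. Raising $\theta_0$ displaces the initial state along $X$, which also lies in the cone, so $\partial E/\partial\theta_0\ge0$.

For general $\beta_1$ and $\beta_2$, round both up to integer multiples of a small number $\delta$. The rounded functions are nonincreasing step functions on a common set of levels. By hypothesis their durations obey $\tau_j^{(1)}\le\tau_j^{(2)}$. Increasing the durations one at a time gives $E_1\ge E_2$ for the rounded problems.

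As $\delta\to0$, the rounded frictions converge uniformly, and the solutions converge by Grönwall's inequality. Both monotonicity statements survive the limit. ∎

To obtain Eqs. (7) and (8), note that for constant mass the time spent in an interval $dx$ is $2\,dx/(1+w)$. More generally, a history with $0\le x'\le L$ spends at least $\ell/L$ in any interval of length $\ell$ within its range of $x$. The history with $x'\equiv L$ spends exactly $\ell/L$.

### 4. Ordering by $H(R)$ fails

Take the quadratic potential in EMD, where $\beta=2/z$ and $\theta=\theta_0\sin z/z$. The quantity $I=(z\theta)^2+(\theta+zp)^2$ is conserved and proportional to the final abundance. Regard $z=2m_a/3H$ as a fixed function of $R$, defined by this background.

For any $H(R)$, the field equations are

$$
\frac{d\theta}{d\ln R}=\frac{m_a}{H}\,p,\qquad \frac{dp}{d\ln R}=-3p-\frac{m_a}{H}\,\theta .
$$

Lower $H(R)$ by a small smooth bump supported near $z=\pi$, where $\theta=0$. To first order, each part of the bump adds $(\delta\theta,\delta p)=(p,-\theta)\,\delta\zeta$, with $\delta\zeta=\delta(m_a/H)\,d\ln R>0$. Hence

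$$
\delta I=2\left[\theta p+z(p^2-\theta^2)\right]\delta\zeta>0 .
$$

The slower expansion gives more DM. For a small enough bump, $|w|<1$ throughout.

## Appendix B: The Sharp Ceiling

### 1. Late-time evolution

We need a form of adiabatic invariance whose error is independent of the history. For the cosine potential set $\psi=2\sin(\theta/2)$ and $c=\cos(\theta/2)$. Then

$$
\psi'=cp,\qquad p'=-\beta p-c\psi,\qquad E=\tfrac12(p^2+\psi^2). \tag{B1}
$$

The quantity $P=2E+\beta\psi p$ obeys

$$
d(vP)=(1-c)(\psi^2-p^2)\,dv+v\,\psi p\,d\beta . \tag{B2}
$$

Suppose $\beta_1\le1$ and $E_1\le1/2$ at some time $t_1$, and $\beta$ is nonincreasing afterwards. We use

$$
|\psi p|\le E,\qquad |\psi^2-p^2|\le2E,\qquad 1-c\le\psi^2/4\le E/2 .
$$

These give $E\le P\le3E$ and

$$
|d\ln(vP)|\le E\,d\ln v+|d\beta| . \tag{B3}
$$

Inserting $E\le1/2$ on the right and integrating yields $E\le3eE_1(v_1/v)^{1/2}$. Hence $\int E\,d\ln v\le6eE_1$.

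It follows that $\ln(vP)$ has bounded variation and converges. Since $P/2E\to1$ at late times and $|\ln(P_1/2E_1)|\le\beta_1$, the limit $N$ exists and

$$
\left|\ln\frac{N}{v_1E_1}\right|\le2\beta_1+17E_1 . \tag{B4}
$$

For the quadratic potential the same argument applies with $\psi=\theta$ and $c=1$, and the $E_1$ term is absent.

### 2. Reference solutions

For $x'=1/\sigma$ the friction is $\beta=\sigma/z$, with $z=\sigma x$. A field released at $z_i$ satisfies

$$
\theta(z)=\theta_0-\int_{z_i}^z\frac{dz_1}{z_1^\sigma}\int_{z_i}^{z_1}z_2^\sigma\,U_\theta\,dz_2 .
$$

By Grönwall's inequality, as $z_i\to0$ it converges on bounded intervals to the solution regular at $z=0$.

For the quadratic potential this solution is $\theta_0\,\Gamma(\mu+1)(2/z)^\mu J_\mu(z)$, with $\mu=(\sigma-1)/2$. Its large-$z$ form gives Eq. (9).

For $\sigma=1$ and the cosine potential, the equation is $\theta''+\theta'/x+\sin\theta=0$. We use the connection formula of Ref. [11], as stated in the introduction of the paper by Its and Prokhorov, specialized to regular data. The solution with $\theta(0)=\theta_0\in(0,\pi)$ behaves at large $x$ as

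$$
\theta=x^{-1/2}\left(b_+e^{ix}x^{i\nu}+b_-e^{-ix}x^{-i\nu}\right)+\mathcal O(x^{-3/2}),\qquad b_+b_-=-4\nu,\qquad e^{\pi\nu}=\cos\frac{\theta_0}{2}. \tag{B5}
$$

Reality requires $b_-=b_+^*$.

The energy $E_{\rm kin}$ of this solution is nonincreasing and equals $U$ at the turning points, so it tends to zero. Equation (B4) with $v=x$ shows that $xE_{\rm kin}$ converges. Evaluating it at the turning points gives the limit $2|b_+|^2=-8\nu$. A second use of Eq. (B4) yields

$$
xE_{\rm kin}(x)=\frac{\mathcal F(\theta_0)}{\pi}\left[1+\mathcal O(1/x)\right]. \tag{B6}
$$

### 3. Proof of Eqs. (10) and (12)

Let $b$ be constant up to $t_1\le t_*$. For constant mass, take $b=0$ and $t_1=t_*$.

Since $0\le x'\le1$ before $t_1$, Result 1 gives $E(t_1)\le E_{\rm kin}(x_1)$. Since $w\le1$, we also have $\kappa(t_1)\le(3+b)H_*R_*^3$. Using $v=\kappa x$ and Eq. (B6),

$$
v_1E_1\le(3+b)H_*R_*^3\,\frac{\mathcal F(\theta_0)}{\pi}\,\big[1+\mathcal O(\beta_1)\big],\qquad E_1=\mathcal O(\beta_1).
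$$

Equation (B4) converts this into the same bound on $N$, and Eq. (5) gives the stated results. Both inequalities used are equalities if $w=1$ until $t_*$. ∎

## Appendix C: General Mass Histories

We bound $vE$ first up to $t_c$, and then over each later half oscillation. The second step is modeled on the Sonin–Pólya argument for decreasing successive maxima [18].

Let $c_0=\cos(\theta_0/2)$ and $\psi_0=2\sin(\theta_0/2)$, so that $c\ge c_0$ at all times. Introduce

$$
d\tau=c\,dz,\qquad \tilde\beta=\beta/c,\qquad (\psi,p)=\sqrt{2E}\,(\cos\phi,\,-\sin\phi).
$$

Equation (B1) becomes

$$
\frac{d\phi}{d\tau}=1-\frac{\tilde\beta}{2}\sin2\phi,\qquad
\frac{d\ln E}{d\tau}=-2\tilde\beta\sin^2\phi,\qquad
\frac{d\ln(vE)}{d\tau}=\tilde\beta\cos2\phi . \tag{C1}
$$

The angle starts at zero, and $t_c$ is its first passage through $\pi/4$. This passage occurs because $\beta\to0$.

### 1. Before $t_c$

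Let $\bar\kappa=\sup_{t\le t_c}\kappa$ and use $u=c_0v/\bar\kappa$ as the time variable. Then

$$
h\equiv\frac{d\tau}{du}=\frac{c\,\bar\kappa}{c_0\,\kappa}\ge1 .
$$

Before $t_c$ we have $\psi>0$, and $Y=-up/\psi$ lies in $[0,u]$. Equation (B1) gives

$$
\frac{dY}{du}=h\left(u+\frac{Y^2}{u}\right),\qquad
\frac{d\ln\psi}{du}=-\frac{hY}{u},\qquad
\frac{d(uE)}{du}=\frac{\psi^2}{2}\left(1-\frac{Y^2}{u^2}\right). \tag{C2}
$$

Let hats denote the solution with $h\equiv1$ and the same initial data. The first equation gives $Y\ge\hat Y\ge0$. The second then gives $\psi\le\hat\psi$, and the third gives $uE\le u\hat E$, all up to $t_c$.

Moreover $\hat Y\le Y\le u$ on this interval. The reference solution has therefore not passed its own first crossing $\hat Y=u$, and $u\hat E$ increases up to that crossing.

The initial value of $u$ is at most $x_i$, which vanishes in the frozen limit. Then $\hat\psi=\psi_0J_0(u)$ and $\hat p=-\psi_0J_1(u)$. The crossing is at $u=x_c$, where $u\hat E=M_0\psi_0^2$. Therefore

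$$
(vE)(t_c)\le M_0\,\bar\kappa\,\psi_0^2/c_0 . \tag{C3}
$$

### 2. After $t_c$

Because $\phi$ reaches $\pi/4$ from below, $\tilde\beta\le2$ just before $t_c$. Hence $\beta\le2c<2$ there, and $\beta<2$ ever after. From $t_c$ until $\phi=\pi/2$, $c$ increases, so $\tilde\beta<2$ and $\phi$ advances. It also advances wherever $\sin2\phi\le0$. We show below that $\tilde\beta$ stays bounded below 2 after $\phi=3\pi/4$, so $\phi$ increases without bound.

Consider the half oscillation from $\phi_k=\pi/4+k\pi$ to $\phi_{k+1}$. Let $\beta_m$ be the friction at its midpoint, and set

$$
y=\beta_m/2<1,\qquad \lambda=\frac{1-y}{1+y},\qquad \epsilon=\tfrac12E(\phi_k)<1 .
$$

By Eq. (C1),

$$
\frac{d\ln(vE)}{d\phi}=\frac{\cos2\phi}{1/\tilde\beta-\frac12\sin2\phi}. \tag{C4}
$$

For constant $\tilde\beta$, this integrates to $-2\,{\rm artanh}(\tilde\beta/2)$ before the midpoint and to $+2\,{\rm artanh}(\tilde\beta/2)$ after it.

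*Before the midpoint*, $\cos2\phi\le0$ and $\tilde\beta\ge\beta_m$. So $\ln(vE)$ changes by at most $-2\,{\rm artanh}\,y=\ln\lambda$. Equation (C1) also gives $d\ln E\le2\,d\ln(vE)$. At the midpoint and at all later times, we therefore have $E/2\le\epsilon\lambda^2$.

*After the midpoint*, it follows that $c^2\ge1-E/2\ge1-\epsilon\lambda^2\equiv\hat c^{\,2}$. Now $\hat c^{\,2}\ge1-\lambda^2=4y/(1+y)^2>y^2$. Hence $\tilde\beta\le2y/\hat c<2$ at all later times, as claimed. Up to $\phi_{k+1}$ we have $\cos2\phi\ge0$, so $\ln(vE)$ rises by at most $2\,{\rm artanh}(y/\hat c)$.

The net change over the half oscillation is bounded by

$$
\begin{aligned}
2\left[{\rm artanh}\frac{y}{\hat c}-{\rm artanh}\,y\right]
&\le\frac{2y\,\hat c\,(1-\hat c)}{\hat c^{\,2}-y^2}
\le\frac{y\,(1-\hat c^{\,2})}{\hat c^{\,2}-y^2}
=\frac{\epsilon\lambda(1-\lambda^2)}{4-\epsilon\lambda(1+\lambda)^2}\\
&\le\frac{\epsilon(1-\lambda^2)}{4(1-\epsilon\lambda)}
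\le\frac14\ln\frac{1-\epsilon\lambda^2}{1-\epsilon}.
\end{aligned} \tag{C5}
$$

The first step bounds the derivative of ${\rm artanh}$ by its value at $y/\hat c$. The last step applies Jensen's inequality to $\int_{\epsilon\lambda^2}^{\epsilon}d\xi/(1-\xi)$ and uses $(1+\lambda^2)/2\ge\lambda$.

Since $E(\phi_{k+1})/2\le\epsilon\lambda^2$, Eq. (C5) shows that $vE\,(1-E/2)^{-1/4}$ is nonincreasing along the sequence $\phi_k$. The local maxima of $vE$ occur at these points, and $1-E/2\ge c_0^2$. Thus at all later times

$$
vE\le c_0^{-1/2}\,(vE)(t_c).
$$

Together with Eq. (C3), this is Eq. (13).

### 3. Optimality of $M_0$

Take kination with constant $b$, so that $\kappa=\bar\kappa$ and $v=\bar\kappa x$. Let the mass saturate at $x=x_c$. At that moment $vE=M_0\bar\kappa\,\theta_0^2\,[1+\mathcal O(\theta_0^2)]$, and the friction drops to $3/[(3+b)x_c]$. Equation (B4) then gives

$$
N=M_0\,\bar\kappa\,\theta_0^2\left[1+\mathcal O(1/b)+\mathcal O(\theta_0^2)\right].
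$$

Since $G\simeq\theta_0^2$ at small angles, no smaller constant can replace $M_0$. ∎

## References

[1] J. Preskill, M. B. Wise and F. Wilczek, Phys. Lett. B **120**, 127 (1983); L. F. Abbott and P. Sikivie, ibid., 133; M. Dine and W. Fischler, ibid., 137.

[2] P. Arias, D. Cadamuro, M. Goodsell, J. Jaeckel, J. Redondo and A. Ringwald, arXiv:1201.5902.

[3] N. Blinov, M. J. Dolan, P. Draper and J. Kozaczuk, arXiv:1905.06952.

[4] L. Visinelli and P. Gondolo, arXiv:0912.0015.

[5] N. Ramberg and L. Visinelli, arXiv:1904.05707.

[6] P. Arias, N. Bernal, D. Karamitros, C. Maldonado, L. Roszkowski and M. Venegas, arXiv:2107.13588.

[7] D. Karamitros, arXiv:2110.12253.

[8] K. Langhoff, N. J. Outmezguine and N. L. Rodd, arXiv:2209.06216.

[9] M. S. Turner, Phys. Rev. D **33**, 889 (1986); K. J. Bae, J.-H. Huh and J. E. Kim, arXiv:0806.0497.

[10] G. Shiu, F. Tonioni and H. V. Tran, arXiv:2604.09141.

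[11] V. Yu. Novokshenov (1985), as presented in A. Its and A. Prokhorov, arXiv:1506.07485, Sec. 1. Equation (B5) is the case $\alpha=0$, $\beta=\theta_0$ in their notation.

[12] M. Kawasaki, K. Kohri and N. Sugiyama, arXiv:astro-ph/0002127; S. Hannestad, arXiv:astro-ph/0403291.

[13] G. Grilli di Cortona, E. Hardy, J. Pardo Vega and G. Villadoro, arXiv:1511.02867.

[14] R. T. Co, L. J. Hall and K. Harigaya, arXiv:1910.14152; C.-F. Chang and Y. Cui, arXiv:1911.11885.

[15] J. Lee, K. Murai, F. Takahashi and W. Yin, arXiv:2402.09501; G. Baltabay, F. D'Eramo and V. Vaskonen, arXiv:2607.01333.

[16] P. Arias, N. Bernal, J. K. Osiński and L. Roszkowski, arXiv:2207.07677.

[17] M. W. Hirsch and H. Smith, "Monotone dynamical systems," in *Handbook of Differential Equations: Ordinary Differential Equations*, Vol. II (Elsevier, 2005).

[18] G. Szegő, *Orthogonal Polynomials* (AMS), Sec. 7.31. For nonlinear monotonicity theorems see I. Bihari, Acta Math. Acad. Sci. Hung. **9**, 83 (1958).
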